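# A short proof of Oki's theorem on the Hasse norm principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K/k$ be an extension of global fields whose degree is divisible exactly once by a prime $p$. Oki determined the obstruction to the Hasse norm principle for $K/k$ when the Galois closure has a normal Sylow $p$-subgroup. We give a short proof of the full theorem, in both its arithmetic and its group-theoretic form. The $p$-part of the obstruction measures whether an invariant function that is linear on each of several hyperplanes is the restriction of a linear form. This is automatic except in dimension two. The same argument determines the $p$-part whenever the Sylow $p$-subgroups are abelian.

## 1. Introduction

For a finite separable extension $K/k$ of global fields, the obstruction to the Hasse norm principle is
$$\text{Ш}(K/k)=\bigl(k^\times\cap N_{K/k}\mathbb A_K^\times\bigr)/N_{K/k}K^\times .$$
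We write $p\,\|\,n$ if $p\mid n$ and $p^2\nmid n$. Normalizers and centralizers are denoted by $N_G$ and $Z_G$.

**Theorem 1** (Oki [O2, Theorem 1.1]). *Let $\widetilde K/k$ be the Galois closure of $K/k$, and put $G=\operatorname{Gal}(\widetilde K/k)$ and $H=\operatorname{Gal}(\widetilde K/K)$. Suppose that $p\,\|\,[K:k]$ and that $G$ has a normal Sylow $p$-subgroup $S$. Put $L=S\cap H$, and let $\mathcal D$ be the set of decomposition groups of $\widetilde K/k$.*

*(i) The $p$-primary part of $\text{Ш}(K/k)$ is $\mathbb Z/p$ if the following four conditions hold, and is trivial otherwise:*

- (a) $S\cong(\mathbb Z/p)^2$;
- (b) $[S,G]=S$;
- (c) $N_G(L)=Z_G(L)$;
- (d) *no member of $\mathcal D$ contains $S$.*

*(ii) The prime-to-$p$ part of $\text{Ш}(K/k)$ is isomorphic to $\text{Ш}(K_0/k)$, where $K_0=\widetilde K^{HS}$.*

Oki deduces this from a theorem on finite groups. Call a set $\mathcal D$ of subgroups of a finite group $G$ *admissible* if it is closed under conjugation and contains all cyclic subgroups. For a $G$-module $M$, put
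$$\text{Ш}^i_{\mathcal D}(G,M)=\ker\Bigl(H^i(G,M)\to\prod_{D\in\mathcal D}H^i(D,M)\Bigr).$$
For a finite $G$-set $X$ and an abelian group $C$, let $C^X$ be the $G$-module of functions $X\to C$. It contains $C$ as the constant functions. Put $J_X=\mathbb Z^X/\mathbb Z$.

**Theorem 2** (Oki [O2, Theorem 1.10]). *Let a finite group $G$ act faithfully on $X=G/H$. Suppose that $p\,\|\,(G:H)$ and that $G$ has a normal Sylow $p$-subgroup $S$. Put $L=S\cap H$, and let $\mathcal D$ be admissible.*

*(i) The $p$-primary part of $\text{Ш}^2_{\mathcal D}(G,J_X)$ is $\mathbb Z/p$ if (a)–(d) hold, and is zero otherwise.*

*(ii) Its prime-to-$p$ part is isomorphic to $\text{Ш}^2_{\overline{\mathcal D}}(G/S,J_{G/HS})$, where $\overline{\mathcal D}=\{DS/S: D\in\mathcal D\}$.*

**Theorem 2 implies Theorem 1.** Let $\widetilde K/k$ be any finite Galois extension containing $K$, and define $G$, $H$ and $\mathcal D$ as above. Then $\mathcal D$ is admissible by Chebotarev's theorem. The classical formula of Ono and Tate states that
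$$\text{Ш}(K/k)\cong\operatorname{Hom}\bigl(\text{Ш}^2_{\mathcal D}(G,J_{G/H}),\,\mathbb Q/\mathbb Z\bigr).\tag{1}$$
See [On, p. 70] and [PR, §6.3], and see [NSW, Ch. VIII, §6] for the duality over all global fields. Apply (1) to $K\subset\widetilde K$ and to $K_0\subset\widetilde K^S$. The decomposition groups of $\widetilde K^S/k$ form the set $\overline{\mathcal D}$, so Theorem 1 follows.

Over an arbitrary field $k$, let $Z$ be a smooth compactification of the norm one torus of $K/k$. Then $H^1(k,\operatorname{Pic}\overline Z)\cong\text{Ш}^2_{\mathcal D}(G,J_{G/H})$, where $\mathcal D$ is the set of cyclic subgroups [CS, Proposition 9.5]. So Theorem 2 also gives Oki's computation of this group [O2, Theorem 8.1]. The other main results of [O2] are applications of Theorem 1, and we do not revisit them.

### Previous work

The only proof of these theorems that I know is Oki's [O2], of which [O1] is an earlier form. Besides (1), it uses:

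- flasque resolutions and a theorem of Endo and Miyata;
- direct-sum decompositions of multinorm lattices, and Schur–Zassenhaus complements;
- the multinorm theorem of Bayer-Fluckiger, Lee and Parimala [BLP], carried over to group cohomology by constructing number fields with cyclic decomposition groups;
- an auxiliary Selmer-type group, computed by Mackey decompositions and a case analysis.

Two ingredients of our proof have older relatives. Drakokhrust and Platonov [DP] described a "first obstruction" to the norm principle group-theoretically, and showed that it is the whole obstruction in square-free degree. Macedo and Newton [MN, Theorem 1.1] describe its unramified version by a focal subgroup. Proposition 3 below is a dual, $p$-primary form of these ideas. Also, for number fields, Theorem 1(ii) follows from the isogeny arguments of [MN, §3]. We do not assume any of these results.

### What is new

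We prove Theorem 2 in full, with none of the four items above and with no arithmetic input. The proof uses only the textbook facts recalled in §2 and has three parts.

- The prime-to-$p$ part is obtained by averaging over fibres (§3).
- The $p$-part is identified with piecewise linear functions modulo linear ones (§4).
- An elementary lemma on hyperplanes computes this quotient (§5). It replaces both the appeal to [BLP] and the Selmer group computation.

Section 6 is not needed for Theorems 1 and 2. It extends part (i) to abelian Sylow subgroups that need not be normal. This covers every extension of degree less than $p^2$, and to my knowledge it is new.

## 2. Standard facts

Write $\mathbb Q/\mathbb Z=A\oplus B$, where $A$ is the $p$-primary part and $B$ is the prime-to-$p$ part. The module $J_X\otimes\mathbb Q$ has no higher cohomology. Hence $H^2(D,J_X)=H^1(D,J_X\otimes\mathbb Q/\mathbb Z)$ for all $D\le G$, compatibly with restriction. The $p$-primary and prime-to-$p$ parts of $\text{Ш}^2_{\mathcal D}(G,J_X)$ are therefore
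$$\text{Ш}^1_{\mathcal D}(G,A^X/A)\qquad\text{and}\qquad \text{Ш}^1_{\mathcal D}(G,B^X/B).$$

We use four facts. For the first three see [NSW, Ch. I], and for the last see [Is, Ch. 5].

**(R) Restriction.** Restriction to a Sylow $p$-subgroup is injective on the cohomology of a $p$-primary module. A class that vanishes on a subgroup vanishes on all its conjugates.

**(I) Inflation.** If $Q\trianglelefteq D$ acts trivially on $M$, then the sequence
$$0\to H^1(D/Q,M)\to H^1(D,M)\to\operatorname{Hom}(Q,M)$$
is exact.

**(S) Shapiro's lemma.** Let $X=G/H$ with base point $x_0$, and let $D\le G$. A class in $H^1(D,C^X)$ gives a homomorphism $\chi_x\colon D_x\to C$ for each $x\in X$: restrict to the stabilizer $D_x$ and evaluate at $x$. These homomorphisms determine the class. For $D=G$, taking $\chi=\chi_{x_0}$ identifies $H^1(G,C^X)$ with $\operatorname{Hom}(H,C)$, and
$$\chi_{gx_0}(ghg^{-1})=\chi(h)\qquad(g\in G,\ h\in H).$$
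In particular $\text{Ш}^1_{\mathcal D}(G,C^X)=0$, because a homomorphism that vanishes on all cyclic subgroups is zero.

**(T) Transfer.** Let $L$ be a Sylow $p$-subgroup of $H$. A homomorphism $f\colon L\to A$ that takes equal values on $H$-conjugate elements extends uniquely to a homomorphism $H\to A$.

Indeed, the transfer $\operatorname{Ver}\colon H\to L^{\mathrm{ab}}$ sends $l\in L$ to a product $\prod t_i^{-1}l^{n_i}t_i$, with $t_i\in H$, all factors in $L$, and $\sum n_i=(H:L)$. So $(H:L)^{-1}f\circ\operatorname{Ver}$ extends $f$. Uniqueness follows from (R).

## 3. The prime-to-$p$ part

*Proof of Theorem 2(ii).* Put $Y=G/HS$. The fibres of $X\to Y$ have $p$ elements, and $p$ is invertible on $B$. Averaging over the fibres gives a decomposition of $G$-modules $B^X=B^Y\oplus E$, where $E$ consists of the functions with sum zero on each fibre. The constants lie in $B^Y$, so
$$B^X/B=(B^Y/B)\oplus E.$$
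Since $E$ is a direct summand of $B^X$, (S) gives $\text{Ш}^1_{\mathcal D}(G,E)=0$.

For every $D\le G$, the $p$-group $D\cap S$ acts trivially on $B^Y/B$ and has no nonzero homomorphism to it. By (I), inflation identifies $H^1(DS/S,B^Y/B)$ with $H^1(D,B^Y/B)$. Hence
$$\text{Ш}^1_{\mathcal D}(G,B^X/B)\cong\text{Ш}^1_{\mathcal D}(G,B^Y/B)\cong\text{Ш}^1_{\overline{\mathcal D}}(G/S,B^Y/B).$$
The last group is all of $\text{Ш}^2_{\overline{\mathcal D}}(G/S,J_Y)$, because $p\nmid|G/S|$. ∎

## 4. The $p$-part as a group of functions

In this section we assume only that $X=G/H$ with $p\,\|\,(G:H)$, and that $\mathcal D$ is admissible. Choose a Sylow $p$-subgroup $S$ of $G$ containing a Sylow $p$-subgroup $L$ of $H$. Then $L=S\cap H$ has index $p$ in $S$, so it is normal in $S$.

Let $U$ be the set of elements of $S$ that are $G$-conjugate to an element of $L$. Let $F$ be the group of functions $f\colon U\to A$ that take equal values on $G$-conjugate elements and restrict to a homomorphism on $L$. Say that $f$ is *linear on* a subgroup $T\le S$ if it agrees on $T\cap U$ with a homomorphism $T\to A$. Put
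$$F_0=\{f\in F: f\text{ is linear on }S\},$$
$$F_{\mathcal D}=\{f\in F: f\text{ is linear on }D\cap S\text{ for all }D\in\mathcal D\}.$$

**Proposition 3.** $\text{Ш}^1_{\mathcal D}(G,A^X/A)\cong F_{\mathcal D}/F_0$.

*Proof.* Write $\text{Ш}$ for the left side. For each $D\le G$ there is an exact sequence
$$\operatorname{Hom}(D,A)\to H^1(D,A^X)\to H^1(D,A^X/A)\xrightarrow{\ \partial\ }H^2(D,A).$$
For $\chi\in\operatorname{Hom}(H,A)=H^1(G,A^X)$, let $[\chi]$ be its image in $H^1(G,A^X/A)$. By exactness and (S):

> $(\ast)$ The class $[\chi]$ vanishes on $D$ if and only if there is a homomorphism $\psi\colon D\to A$ such that $\psi(d)=\chi_x(d)$ whenever $d\in D$ fixes $x\in X$.

*Step 1: every $c\in\text{Ш}$ has the form $[\chi]$.* We must show that $\partial c=0$. Let $O=Sx_0\cong S/L$. Restricting functions from $X$ to $O$ sends $c|_S$ to a class $c_O\in H^1(S,A^O/A)$. This restriction is the identity on constants, so $(\partial c)|_S=\partial c_O$.

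The group $L$ acts trivially on $O$, so $c_O|_L$ is a homomorphism. It vanishes on every cyclic subgroup, and hence is zero. By (I), $c_O$ is inflated from the cyclic group $S/L$. So $\partial c_O$ is inflated from $H^2(S/L,A)\cong A/pA=0$. By (R), $\partial c=0$.

*Step 2: if $[\chi]\in\text{Ш}$, then $\chi|_L$ extends to an element of $F$.* Suppose that $l$ and $l'=glg^{-1}$ both lie in $L$. Then $l'$ fixes both $x_0$ and $gx_0$. Applying $(\ast)$ to $D=\langle l'\rangle$ gives
$$\chi(l')=\psi(l')=\chi_{gx_0}(l')=\chi(l).$$
So the rule $glg^{-1}\mapsto\chi(l)$ is well defined on $U$, and it gives an element of $F$.

*Step 3: conclusion.* For $f\in F$, let $\chi^f\in\operatorname{Hom}(H,A)$ be the unique extension of $f|_L$ given by (T). By Steps 1 and 2, the image of the homomorphism
$$\Phi\colon F\to H^1(G,A^X/A),\qquad f\mapsto[\chi^f],$$
contains $\text{Ш}$.

Suppose that $s\in S$ fixes $x\in X$. By Sylow's theorem in $H$, we can write $x=gx_0$ with $g^{-1}sg\in L$. Hence $s\in U$ and $\chi^f_x(s)=f(g^{-1}sg)=f(s)$. Conversely, every element of $U$ fixes a point. So $(\ast)$ says that $\Phi(f)$ vanishes on $T\le S$ if and only if $f$ is linear on $T$.

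By (R), a class is zero exactly when it vanishes on $S$. Likewise, it lies in $\text{Ш}$ exactly when it vanishes on $D\cap S$ for all $D\in\mathcal D$, because each $D$ has a conjugate that meets $S$ in a Sylow $p$-subgroup of that conjugate. Thus $\ker\Phi=F_0$ and $\Phi^{-1}(\text{Ш})=F_{\mathcal D}$. ∎

## 5. Functions on a union of hyperplanes

Let a group $N$ act linearly on a finite $\mathbb F_p$-vector space $V$. Let $W\subset V$ be a hyperplane whose images $nW$ ($n\in N$) have intersection $0$. We call these images the *conjugates* of $W$, and we let $U'$ be their union.

Let $F'$ be the group of $N$-invariant functions $U'\to\mathbb F_p$ that are additive on $W$, and hence on every conjugate of $W$. As before, $f$ is *linear on* a subspace $T$ if it agrees on $T\cap U'$ with a linear form on $T$. Let $F_0'$ be the subgroup of functions that are linear on $V$. Consider the conditions

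- (a′) $\dim V=2$;
- (b′) $V$ has no nonzero $N$-invariant linear form;
- (c′) the stabilizer of $W$ in $N$ fixes $W$ pointwise.

**Lemma 4.** *If (a′)–(c′) hold, then $F'\cong\mathbb Z/p$, $F'_0=0$, and every $f\in F'$ is linear on every proper subspace of $V$. Otherwise $F'=F'_0$.*

*Proof.* If $\dim V=1$, then $U'=0$ and $F'=0$.

*Suppose that $\dim V\ge3$,* and let $f\in F'$. The conjugates have intersection $0$, so there are three of them, $W_1,W_2,W_3$, defined by linearly independent forms. The linear maps $f|_{W_1}$ and $f|_{W_2}$ agree on $W_1\cap W_2$, so they glue to a linear form $\psi$ on $W_1+W_2=V$. Call a conjugate *good* if $f=\psi$ on it.

If $P_1\ne P_2$ are good and a conjugate $P$ does not contain $P_1\cap P_2$, then $P$ is good. To see this, project $V=P_1+P_2$ onto $P$ along a vector of $(P_1\cap P_2)\setminus P$. The projection maps each $P_i$ into itself, so
$$P=(P\cap P_1)+(P\cap P_2).$$
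The function $f-\psi$ is additive on $P$ and vanishes on both summands, so it vanishes on $P$.

It follows that $W_3$ is good. The subspaces $W_1\cap W_2$ and $W_1\cap W_3$ span $W_1$, so a conjugate other than $W_1$ cannot contain both of them. Hence every conjugate is good, and $f\in F_0'$.

*Suppose that $\dim V=2$.* The conjugates are lines, and there are at least two of them. A function $f\in F'$ is determined by the linear form $f|_W$. A nonzero linear form on $W$ is injective, so it extends to an invariant function on $U'$ exactly when distinct vectors of $W$ lie in distinct $N$-orbits. This is condition (c′), because an element that sends a nonzero vector of $W$ into $W$ stabilizes $W$. Thus $F'\cong\mathbb Z/p$ if (c′) holds, and $F'=0$ otherwise.

Since $U'$ spans $V$, restriction to $U'$ identifies the $N$-invariant linear forms on $V$ with $F_0'$. If (b′) holds, then $F'_0=0$. If (b′) fails, then $F_0'\neq0$, which forces $F_0'=F'$.

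Finally, a line in $V$ is either a conjugate of $W$ or meets $U'$ only in $0$. In both cases every $f\in F'$ is linear on it. ∎

*Proof of Theorem 2(i).* Since $S$ is normal, each $gLg^{-1}$ is a normal subgroup of index $p$ in $S$. These subgroups intersect trivially, because $G$ acts faithfully on $G/H$. So $S$ embeds in $\prod_g S/gLg^{-1}$, and is an $\mathbb F_p$-vector space.

Apply Lemma 4 to $(N,V,W)=(G,S,L)$, identifying $\mathbb F_p$ with the $p$-torsion of $A$. Then $F'=F$ and $F_0'=F_0$, and conditions (a′)–(c′) are conditions (a)–(c). By Proposition 3, the group to be computed is $F_{\mathcal D}/F_0$.

If one of (a)–(c) fails, then $F=F_0$ and the quotient is zero. If (d) fails, then some $D\cap S$ equals $S$, so $F_{\mathcal D}=F_0$ and the quotient is again zero. If (a)–(d) all hold, then every $D\cap S$ is a proper subspace of $S$. In that case $F_{\mathcal D}=F\cong\mathbb Z/p$ and $F_0=0$. ∎

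This completes the proof of Theorems 1 and 2.

## 6. An extension to abelian Sylow subgroups

Proposition 3 did not require $S$ to be normal. This gives the following generalization of Theorem 2(i).

**Theorem 5.** *Let $G,H,S,L,\mathcal D$ be as in §4, and suppose that $S$ is abelian. Put*
$$N=N_G(S),\qquad R=\bigcap_{n\in N}nLn^{-1},\qquad V=S/R,\qquad W=L/R.$$
*The $p$-primary part of $\text{Ш}^2_{\mathcal D}(G,J_{G/H})$ is $\mathbb Z/p$ if $(N,V,W)$ satisfies (a′)–(c′) and no $D\cap S$ with $D\in\mathcal D$ maps onto $V$. Otherwise it is zero.*

*Proof.* The group $V$ embeds in $\prod_n S/nLn^{-1}$, so $(N,V,W)$ is as in §5. Burnside's fusion lemma [Is, Ch. 5] says that two elements of an abelian Sylow subgroup that are conjugate in $G$ are conjugate in its normalizer. Hence $U=\bigcup_{n\in N}nLn^{-1}$, which is the preimage of $U'$ in $S$. Moreover, $F$ consists of the $N$-invariant functions on $U$ that are additive on $L$. Pullback therefore identifies $F'$ with the subgroup of those $f\in F$ that vanish on $R$.

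We claim that $F=F'+F_0$. Let $f\in F$. Since $A$ is divisible, the $N$-invariant homomorphism $f|_R$ extends to $S$. Averaging over $N/S$, whose order is prime to $p$, gives an $N$-invariant extension $\psi$. Then $\psi|_U\in F_0$ and $f-\psi|_U\in F'$, which proves the claim.

An element $f\in F'$ is linear on $T\le S$ if and only if it is linear on $TR/R$ in the sense of §5. This is because a homomorphism $T\to A$ that agrees with $f$ on $T\cap U$ kills $T\cap R$. Consequently
$$F_{\mathcal D}/F_0\cong\{f\in F': f\text{ is linear on }(D\cap S)R/R\text{ for all }D\in\mathcal D\}/F_0'.$$
Proposition 3 and Lemma 4 now give the result. ∎

**Corollary 6.** *Let $K/k$ be a separable extension of global fields of degree $d<p^2$, with arbitrary Galois closure. The $p$-primary part of $\text{Ш}(K/k)$ has order at most $p$. It is trivial if $p\nmid d$, and is given by the criterion of Theorem 5 if $p\mid d$.*

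*Proof.* Use (1). If $p\nmid d$, then $A^X/A$ is a direct summand of $A^X$, and (S) applies. If $p\mid d$, then $p\,\|\,d$. The group $G$ embeds in the symmetric group of degree $d$, whose Sylow $p$-subgroups are isomorphic to $(\mathbb Z/p)^{d/p}$. So Theorem 5 applies. ∎

**Example.** Let $p=2$ and $G=\mathrm{PSL}_2(q)$ with $q\equiv\pm3\pmod 8$, and suppose that $|H|\equiv2\pmod4$. Then $S\cong(\mathbb Z/2)^2$, $N$ is the alternating group on four letters, and $R=1$. Conditions (a′)–(c′) hold. So the $2$-primary part of $\text{Ш}(K/k)$ is trivial if some decomposition group has order divisible by $4$, and is $\mathbb Z/2$ otherwise. This recovers the known failures of the norm principle for $\mathrm{PSL}_2(5)$ in degrees $6$ and $10$ and for $\mathrm{PSL}_2(13)$ in degree $14$ [DP, HKY]. These cases lie outside the scope of Theorem 1.
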